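# From Higher Spindles to Lie $n$-Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crans proved that a unital spindle in the category of special coalgebras has a Lie algebra. She asked for a categorified version, which would extract the Lie 2-algebra of a Lie 2-group from conjugation. We settle this problem in characteristic zero, in every dimension $1\le n\le\infty$. The tangent complex of a coherent unital $n$-spindle carries a circle action whose homotopy orbits form an $L_\infty$-algebra. It follows that conjugation determines the Lie $n$-algebra of an $n$-group up to equivalence. If the squaring map is retained along with conjugation, the tangent complex is itself naturally a Lie $n$-algebra, for every $n$. Without squaring, a functor recovering the Lie $n$-algebra from conjugation exists exactly when $n\le 2$, and one that lifts the tangent complex exists exactly when $n=1$.

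## 1. Introduction

When an algebraic construction is categorified, each equation in it becomes an isomorphism. An equation with two proofs then gives two isomorphisms, and their difference is a symmetry that was invisible before. This paper concerns an instance of this phenomenon in the passage from groups to Lie algebras.

Conjugation $x\rhd y=xyx^{-1}$ satisfies

$$x\rhd(y\rhd z)=(x\rhd y)\rhd(x\rhd z),\qquad x\rhd x=x,\qquad 1\rhd x=x,\qquad x\rhd 1=1. \tag{1}$$

An object with these laws is a *unital spindle*. Crans [4, §3.2.4] showed that a unital spindle structure on a symmetric coalgebra $SV$ makes $V$ a Lie algebra, and that this recovers the Lie algebra of a Lie group. The main problem left open in her thesis [4, §3.3] is to categorify this theorem. In dimension $n$, we seek the arrow $\Lambda$ in

$$
\begin{array}{ccc}
\text{formal } n\text{-groups} & & \\
\big\downarrow{\scriptstyle \mathrm{Conj}} & & \\
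\text{unital } n\text{-spindles} & \longrightarrow & \text{formal } n\text{-stacks}\\
\big\downarrow{\scriptstyle \Lambda} & & \big\downarrow{\scriptstyle T}\\
\text{Lie } n\text{-algebras} & \longrightarrow & \text{chain complexes.}
\end{array}
$$

The horizontal arrows forget structure, and $T$ is the tangent complex. There are two requirements:

* **(G)** For every formal $n$-group $G$, the algebra $\Lambda(\mathrm{Conj}\,G)$ is naturally equivalent to $\mathrm{Lie}(G)$.
* **(T)** For every $X$, the underlying complex of $\Lambda(X)$ is naturally equivalent to $TX$.

The source of difficulty is that, to first order, idempotence already follows from the unit laws. So one expects an extra symmetry of $TX$. We construct it as an action of the circle $\mathbb T$, and prove that the homotopy orbits $(TX)_{h\mathbb T}$ always form an $L_\infty$-algebra. For $n=1$, its degree-zero homology is Crans's Lie algebra. We then determine exactly when $\Lambda$ exists, both for plain spindles and for spindles that remember the operation $x\mapsto x^2$:

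| Domain of $\Lambda$ | (G) can be met | (G) and (T) can both be met |
|---|---|---|
| unital $n$-spindles | if and only if $n\le 2$ | if and only if $n=1$ |
| unital $n$-spindles with squaring | for all $n\le\infty$ | for all $n\le\infty$ |

Thus the Lie 2-algebra of a 2-group can be obtained functorially from conjugation, as Crans hoped. Her proposed diagram cannot be completed as it stands, but one extra unary operation repairs it in all dimensions.

Lie $n$-groups are by now known to have Lie $n$-algebras. See Ševera [20], Nuiten [16], Li–Ryvkin–Wessel–Zhu [11], Rogers [18] and Cabrera–del Hoyo [2]. Those constructions use the multiplication, which a spindle lacks. On the self-distributive side, Kinyon [9] differentiated Lie racks to Leibniz algebras. Xu and Sheng [23] treated the opposite direction in dimension two, passing from certain Leibniz 2-algebras to linear 2-racks. Roytenberg [19] developed the weak Lie 2-algebras that Crans expected to need; our obstruction in dimension two applies to them as well.

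Several ingredients are borrowed. The link between quandles and peripheral structures goes back to Joyce [8] and Matveev [14], and Lawson and Szymik [10] study quandles homotopically. Szymik and Vik [21] study conjugation together with power maps. Our Lie structure on homotopy orbits is a relative cousin of the string bracket [3, 22], and of the $L_\infty$-structures on homotopy fibers in [5, 6].

Section 2 defines unital $n$-spindles and translates them into objects with circle actions. Section 3 constructs the Lie $n$-algebras. Section 4 gives the two obstructions, and Section 5 assembles the results.

**Note.** The field $k$ has characteristic zero, and $1\le n\le\infty$. Complexes are homologically graded, with $k[1]$ in degree $1$. We write $\mathrm{Ch}$ and $\mathrm{LieAlg}$ for the $\infty$-categories of complexes and of dg Lie algebras, or equivalently $L_\infty$-algebras. Functors, limits, colimits, quotients and tensor products are meant in the homotopical sense.

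## 2. Unital $n$-Spindles

### 2.1 Formal $n$-Stacks

We first recall the higher analog of a special coalgebra. Let $\mathrm{Art}$ be the $\infty$-category of augmented commutative dg algebras $R$ whose homology is finite-dimensional and lies in degrees $\ge0$, with $H_0R$ local. A **formal moduli problem** is a functor $X$ from $\mathrm{Art}$ to spaces such that $X(k)$ is contractible and $X$ preserves pullbacks of pairs of maps surjective on $H_0$. These form an $\infty$-category $\mathrm{FMP}$.

**Theorem 1** (Lurie [12], Pridham [17]). *There is an equivalence $\mathfrak l\colon \mathrm{FMP}\to\mathrm{LieAlg}$ such that the underlying complex of $\mathfrak l(X)$ is $TX[-1]$.*

In particular, $T$ detects equivalences and preserves limits and sifted colimits, because the forgetful functor $\mathrm{LieAlg}\to\mathrm{Ch}$ does.

**Definition 2.** A **formal $n$-stack** is an $X\in\mathrm{FMP}$ with $H_i(TX)=0$ unless $0\le i<n$. A **Lie $n$-algebra** is an object of $\mathrm{LieAlg}$ with homology in the same range. A **formal $n$-group** is a loop object $G=\Omega Z$ for which $\mathrm{Lie}(G):=\mathfrak l(Z)$ is a Lie $n$-algebra. Its homomorphisms are the maps of deloopings $Z\to Z'$.

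By the bar construction, formal $n$-groups are the same as group objects in formal $n$-stacks. Up to equivalence, our Lie 2-algebras are the semistrict ones of [1, 4].

A formal $n$-stack can be presented by a symmetric coalgebra on $H_*(TX)$ with a differential [7]. For $n=1$ there is no room for differentials or homotopies, so we obtain Crans's category $\mathcal C$ of special coalgebras. A category internal to $\mathcal C$ gives a formal 2-stack by realizing its nerve in $\mathrm{FMP}$. This process preserves products and tangent complexes, and sends natural transformations to homotopies.

Let $\mathcal P$ be the $\infty$-category of all functors $F$ from $\mathrm{Art}$ to spaces with $F(k)$ contractible. Such functors are canonically pointed, and their products and sifted colimits are computed pointwise. The inclusion $\mathrm{FMP}\subset\mathcal P$ has a left adjoint $\lambda$ [12, §1.1].

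**Lemma 3.** *The functor $\lambda$ preserves finite products.*

**Proof.** Let $F,F'\in\mathcal P$, let $Z\in\mathrm{FMP}$, and fix $f\colon F\to Z$. Write $\operatorname{Spec}R$ for the functor corepresented by $R$. Let $Z_f(R)$ be the space of maps $F\times\operatorname{Spec}R\to Z$ extending $f$.

The functor $F$ is a colimit of functors $\operatorname{Spec}A$. So $R\mapsto\mathrm{Map}(F\times\operatorname{Spec}R,Z)$ is a limit of the functors $R\mapsto Z(A\otimes R)$, each of which preserves the required pullbacks. Hence $Z_f\in\mathrm{FMP}$.

The space of maps $F\times F'\to Z$ extending $f$ is $\mathrm{Map}(F',Z_f)$. It is therefore unchanged when $F'$ is replaced by $\lambda F'$. Thus $\lambda(F\times F')\simeq\lambda(F\times\lambda F')$, and by symmetry this is $\lambda F\times\lambda F'$. ∎

### 2.2 Definitions and Relation to Groups

A **squaring map** on an ordinary unital spindle is an operation $\sigma$ satisfying

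$$\sigma 1=1,\qquad x\rhd\sigma y=\sigma(x\rhd y),\qquad (\sigma x)\rhd y=x\rhd(x\rhd y). \tag{2}$$

Let $\mathcal F$ be the category of free unital spindles $S_m$ on $m\ge0$ generators. Let $\mathcal F^\sigma$ be the corresponding category for the laws (1) and (2) together; we denote its objects by $S_m$ too. In both cases $S_0=\{1\}$.

**Definition 4.** A **unital $n$-spindle** is a product-preserving functor from $\mathcal F^{op}$ to formal $n$-stacks. We name it by its value $X$ on $S_1$. A **unital $n$-spindle with squaring** is such a functor on $(\mathcal F^\sigma)^{op}$ for which $\sigma$ induces multiplication by $2$ on $H_*(TX)$.

This is the usual way to impose all coherence laws at once. For $n=1$ it gives Crans's unital spindles in $\mathcal C$. For $n=2$, the laws (1) hold up to specified isomorphisms, and every formal diagram built from them commutes. The distributor identity of [4, §3.3] is one such diagram.

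The enveloping group of $S_m$ is the free group $\Gamma_m$, so $S_m\mapsto\Gamma_m$ is a functor on either category. For $G=\Omega Z$ we define

$$(\mathrm{Conj}\,G)(S_m)=\mathrm{Map}_*(B\Gamma_m,Z)\simeq G^m .$$

Multiplication induces addition on $TG$. So $\mathrm{Conj}\,G$ is a unital $n$-spindle with squaring, where $\sigma x=x^2$.

### 2.3 Relation to Topology

The quandle of a knot is built from paths joining a base point to a tubular neighborhood, whose boundary can be rotated along its meridians. The next definition is a unital version of this picture. We use it in pointed spaces, in $\mathcal P$, and in $\mathrm{FMP}$.

**Definition 5.** A **peripheral system** $D$ consists of:

* a map $s\colon B\to Y$,

equipped with:

* an action of $\mathbb T$ on $Y$, as an object under $B$,
* a retraction $r\colon Y\to B$ of $s$, which need not be invariant.

The **fiber** of $D$ is the fiber of $r$.

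For example, the **loop system** $\mathcal LZ$ has $B=Z$ and $Y=Z^{\mathbb T}$, the free loop object. Here $s$ gives constant loops and $r$ evaluates at $1\in\mathbb T$. Its fiber is $\Omega Z$.

**Lemma 6.** *For any peripheral system $D$, the map $\mathrm{Map}(D,\mathcal LZ)\to\mathrm{Map}(B,Z)$ is an equivalence.*

**Proof.** Fix $f\colon B\to Z$. The action on $Z^{\mathbb T}$ is coinduced. So evaluation identifies equivariant maps $Y\to Z^{\mathbb T}$ under $B$ with maps $Y\to Z$ under $B$. Compatibility with the retractions is an identification of this last map with $f\circ r$. The space of choices is therefore contractible. ∎

**Proposition 7.** *Let $D$ be a peripheral system in $\mathrm{FMP}$ whose fiber is a formal $n$-stack. Then the fiber is naturally a unital $n$-spindle $Q(D)$. Moreover, $Q(\mathcal LZ)\simeq\mathrm{Conj}(\Omega Z)$ naturally.*

**Proof.** It suffices to work in pointed spaces and apply the result pointwise on $\mathrm{Art}$.

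Let $C_m\subset\Gamma_m$ consist of $1$ and the conjugates of the generators. The conjugation groupoid $C_m/\!/\Gamma_m$ has a natural automorphism of its identity functor, with component $y$ at the object $y$. This gives an action of $B\mathbb Z\simeq\mathbb T$ on its nerve $Y_m$, fixing $B\Gamma_m=\{1\}/\!/\Gamma_m$. With the projection to $B\Gamma_m$, we obtain a peripheral system $D_m$, functorial in $S_m\in\mathcal F$. Put

$$Q(D)(S_m)=\mathrm{Map}(D_m,D).$$

Each generator of $\Gamma_m$ generates its own centralizer. So $Y_m$ is the disjoint union of $B\Gamma_m$ and $m$ free orbits, which $r$ sends to the $m$ circles of the wedge $B\Gamma_m$.

A map $D_m\to D$ thus consists of $m$ triples. Each comprises a point $y\in Y$, a based loop in $B$, and a free homotopy from that loop to the loop $r(\mathbb Ty)$. Given $y$, the last two items amount to a path from $r(y)$ to the base point. Hence $Q(D)(S_m)$ is the $m$th power of the fiber, as required. The last assertion follows from Lemma 6. ∎

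We also need to go in the other direction. Let $\psi\colon\mathbb T\to\mathbb T$ be the double cover, and let $\psi^*D$ denote $D$ with its action restricted along $\psi$.

**Proposition 8.** *There is a functor $P$ from unital $n$-spindles to peripheral systems in $\mathrm{FMP}$ such that:*

(a) *the fiber of $P(X)$ is naturally $X$;*

(b) *there is a natural map $P(\mathrm{Conj}\,\Omega Z)\to\mathcal LZ$ inducing the identity on fibers.*

*On unital $n$-spindles with squaring there is a functor $P^\sigma$ satisfying* (a), (b) *and:*

(c) *there is a natural map $\psi^*P^\sigma(X)\to P^\sigma(X)$ inducing $\sigma$ on fibers.*

**Proof.** We treat both functors together, passing from sets to spaces and then to formal stacks.

*Sets.* For an ordinary unital spindle $S$, let $M$ be the monoid with generators $[x]$, for $x\in S$, and relations

$$[1]=e,\qquad [x][y]=[x\rhd y][x].$$

If there is a squaring map, also impose $[\sigma x]=[x]^2$. Then $M$ acts on $S$ by $[x]\cdot y=x\rhd y$, fixing $1$. Induction gives $m[y]=[m\cdot y]m$ for all $m\in M$.

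By idempotence, $\theta_y=[y]$ is an endomorphism of $y$ in the action category $S/\!/M$. The preceding identity says that $\theta$ is natural. So the simplicial monoid $B\mathbb N\simeq\mathbb T$ acts on the nerve $Y$ of $S/\!/M$. Since $\theta_1=e$, it fixes the nerve $B$ of $\{1\}/\!/M$. With the projection $Y\to B$, this is a peripheral system, natural in $S$.

A squaring map is $M$-equivariant and fixes $1$, so it induces an endomorphism of $Y$ over and under $B$. Since $\theta_{\sigma y}=\sigma(\theta_y^2)$, this is an equivariant map $\psi^*Y\to Y$.

*Spaces.* A product-preserving functor $X$ from $\mathcal F^{op}$ or $(\mathcal F^\sigma)^{op}$ to spaces is canonically a sifted colimit of the free objects $S_m$ mapping to it [13, §5.5.8]. Take the same colimit of the constructions above. Sifted colimits commute with finite products and realizations. We therefore obtain a monoid $M$ acting on $X$, and a peripheral system given by bar constructions:

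$$B=|M^\bullet|,\qquad Y=|M^\bullet\times X|.$$

*Formal stacks.* For a unital $n$-spindle $X$, do this for each $X(R)$. Since $X(k)\simeq S_0$, the result lies in $\mathcal P$. Apply $\lambda$ to obtain $P(X)$ or $P^\sigma(X)$. By Lemma 3,

$$\lambda B=|(\lambda M)^\bullet|,\qquad \lambda Y=|(\lambda M)^\bullet\times X|,$$

with realizations now taken in $\mathrm{FMP}$.

In each simplicial degree, $X\to(\lambda M)^j\times X\to(\lambda M)^j$ is a fiber sequence. The functor $T$ preserves realizations, and realization is exact in $\mathrm{Ch}$. So $TX\to T\lambda Y\to T\lambda B$ is a fiber sequence. Since $T$ preserves limits and detects equivalences, this proves (a). Property (c) is inherited from the construction on sets.

For (b), first let $Z$ be a pointed space. A map $S_m\to\mathrm{Conj}\,\Omega Z$ is a pointed map $B\Gamma_m\to Z$. Precompose it with the map induced by the natural homomorphism $M(S_m)\to\Gamma_m$. In the colimit we obtain $B\to Z$, and Lemma 6 extends this to a map of peripheral systems.

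The induced endomorphism of $\Omega Z$ is natural in $Z$. For $Z=B\Gamma_1$ it fixes the generator $x$, because $\theta_x=[x]$. By Yoneda it is the identity. Applying this pointwise, and then applying $\lambda$, proves (b). ∎

## 3. From Unital $n$-Spindles to Lie $n$-Algebras

### 3.1 Circle Actions

Let $W$ be a complex with an action of $\mathbb T$. Its homotopy fixed points $W^h$ form a module over $C^*(B\mathbb T;k)\simeq k[u]$, where $u$ has degree $-2$. We use two standard facts [15, Corollary I.4.3 and Lemma IV.4.12]. First, there is a natural Gysin cofiber sequence

$$W^h[-2]\xrightarrow{\,u\,}W^h\longrightarrow W. \tag{3}$$

Second, there is a natural equivalence

$$\Theta(W):=\mathrm{fib}\big(W^h\to W^h[u^{-1}]\big)\simeq W_{h\mathbb T}[1].$$

We can write $\Theta(W)=W^h\otimes_{k[u]}\big(k[u^{\pm1}]/k[u]\big)[-1]$. Filtering by the order of the pole gives an exhaustive increasing filtration. By (3), its layer belonging to $u^{-j-1}$ is $W[2j+1]$, for $j\ge0$. Let

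$$\partial\colon W[1]\to\Theta(W)$$

be the map from the bottom layer. Its composite with $\Theta(W)\to W^h$ is the connecting map of (3).

Now let $D$ be a peripheral system in $\mathrm{FMP}$, and put $\mathfrak b=\mathfrak l(B)$ and $\mathfrak h=\mathfrak l(Y)$. Homotopy fixed points are lax symmetric monoidal, so $\mathfrak h^h$ is a Lie algebra over $k[u]$. Concretely, it is modeled by Sullivan forms on $B\mathbb T$ with coefficients in $\mathfrak h$. The equivariant map $s$ gives a Lie map $\mathfrak b\otimes k[u]\to\mathfrak h^h$.

Put $t=u^{-1}$. Invert $u$ in this map, and restrict to the nonunital subalgebra $tk[t]\subset k[u^{\pm1}]$. We may then form a pullback in $\mathrm{LieAlg}$:

$$L(D):=\mathfrak h^h\times_{\mathfrak h^h[u^{-1}]}\big(\mathfrak b\otimes tk[t]\big). \tag{4}$$

**Proposition 9.** *Let $D$ have fiber $X$. Then $TX$ has a natural action of $\mathbb T$, and the underlying complex of $L(D)$ is naturally $(TX)_{h\mathbb T}$. It has a natural exhaustive filtration $L_0\to L_1\to\cdots$ whose $j$th layer is $TX[2j]$.*

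**Proof.** Let $W$ be the cofiber of the equivariant chain map $s\colon\mathfrak b\to\mathfrak h$. Since $r$ is a retraction of $s$, the composite $\mathfrak l(X)\to\mathfrak h\to W$ is an equivalence of complexes. Thus $TX\simeq W[1]$ acquires an action.

The following three rows form a cofiber sequence of diagrams of complexes:

$$
\begin{array}{ccccc}
\mathfrak b^h&\to&\mathfrak b^h[u^{-1}]&\leftarrow&\mathfrak b\otimes tk[t]\\
\mathfrak h^h&\to&\mathfrak h^h[u^{-1}]&\leftarrow&\mathfrak b\otimes tk[t]\\
W^h&\to&W^h[u^{-1}]&\leftarrow&0.
\end{array}
$$

The action on $\mathfrak b$ is trivial, so $\mathfrak b^h[u^{-1}]\simeq\mathfrak b^h\oplus(\mathfrak b\otimes tk[t])$. Hence the first row has zero pullback, and $L(D)\simeq\Theta(W)$. The assertions now follow from the description of $\Theta$. ∎

In particular, $L$ inverts any map of peripheral systems that is an equivalence on fibers.

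**Lemma 10.** *Let $\mathfrak g=\mathfrak l(Z)$. There is a natural equivalence of Lie algebras*

$$L(\mathcal LZ)\simeq\mathfrak g\times(\mathfrak g\otimes tk[t]).$$

*The map $L_0\to L(\mathcal LZ)$ is an equivalence of complexes $L_0\to\mathfrak g$ followed by the inclusion of the first factor.*

**Proof.** Here $\mathfrak h=\mathfrak g^{\mathbb T}$ is coinduced. So $\mathfrak h^h\simeq\mathfrak g$, the element $u$ acts by zero, and the map $\mathfrak h^h\to\mathfrak h$ is $s$. Thus $\mathfrak h^h[u^{-1}]=0$, and (4) is the stated product. Its first factor is $\Theta(\mathfrak h)\simeq\mathfrak h^h$.

Let $\mathfrak k$ be the fiber of $r\colon\mathfrak h\to\mathfrak g$. By naturality of $\partial$, the map from $L_0\simeq\mathfrak k[1]$ factors as

$$\mathfrak k[1]\to\mathfrak h[1]\xrightarrow{\,\partial\,}\Theta(\mathfrak h)\to L(\mathcal LZ).$$

By (3), the middle map identifies $\Theta(\mathfrak h)$ with the cofiber of $s[1]$. As $\mathfrak k$ is a complement to $s$, the first two maps compose to an equivalence. ∎

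### 3.2 The $L_\infty$-Algebra of a Spindle

We can now extend Crans's theorem to all dimensions.

**Theorem 11.** *The assignment $X\mapsto L(X):=L(P(X))$ is a functor from unital $n$-spindles to $L_\infty$-algebras, with the following properties.*

(a) *The tangent complex $TX$ has a natural circle action, and the underlying complex of $L(X)$ is $(TX)_{h\mathbb T}$.*

(b) *For a formal $n$-group $G$ with Lie $n$-algebra $\mathfrak g$, there is a natural equivalence*
$$L(\mathrm{Conj}\,G)\simeq\mathfrak g\times(\mathfrak g\otimes tk[t]),\qquad \deg t=2.$$

(c) *For $n=1$, the Lie algebra $H_0L(X)$ is naturally isomorphic to the one constructed in* [4, §3.2.4].

**Proof.** Parts (a) and (b) follow from Propositions 8 and 9 and Lemma 10.

For (c), let $X=SV$, so that $H_0L(X)=V$. The coalgebra map $\rhd$ is determined by its components $\mu_{ij}\colon S^iV\otimes S^jV\to V$. The unit laws fix those with $i=0$ or $j=0$. The other two laws are multilinear identities among the remaining components. Crans's bracket is the antisymmetric operation $\mu_{11}$.

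Consider the free algebra for these identities on two elements $a,b$. It is bigraded, and its part of bidegree $(1,1)$ is spanned by $\mu_{11}(a,b)$. The bracket of $H_0L$ is natural, so it commutes with rescaling $a$ and $b$. Its value on $(a,b)$ is therefore $c\,\mu_{11}(a,b)$ for some $c\in k$.

By freeness and naturality, the bracket is $c\,\mu_{11}$ for every $X$. Applying (b) to a nonabelian Lie algebra shows that $c\ne0$. Multiplication by $c$ is then the required isomorphism. ∎

**Corollary 12.** *For formal $n$-groups $G$ and $G'$, the map*
$$\mathrm{Map}(G,G')\to\mathrm{Map}(\mathrm{Conj}\,G,\mathrm{Conj}\,G')$$
*to the space of maps of unital $n$-spindles has a retraction that preserves equivalences. Hence $\mathrm{Conj}\,G$ and $\mathrm{Conj}\,G'$ are equivalent as unital $n$-spindles if and only if $\mathrm{Lie}(G)\simeq\mathrm{Lie}(G')$.*

**Proof.** Send a spindle map $f$ to the Lie map

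$$\mathfrak g\to L(\mathrm{Conj}\,G)\xrightarrow{L(f)}L(\mathrm{Conj}\,G')\to\mathfrak g',$$

using the inclusion of, and projection onto, the first factors. This is a retraction because Theorem 11(b) is natural. By Lemma 10, its underlying chain map is equivalent to the map induced on $L_0$, which is $Tf$. ∎

For a unital 2-spindle $X$, the filtration has a connecting homomorphism

$$\varepsilon_X\colon H_0(TX)\cong H_2(L/L_0)\longrightarrow H_1(L_0)=H_1(TX).$$

**Corollary 13.** *The truncation $\tau_{\le1}L$ is a functor from unital 2-spindles to Lie 2-algebras satisfying* (G). *It satisfies* (T) *on the full subcategory where $\varepsilon_X=0$, and this subcategory contains every $\mathrm{Conj}\,G$.*

**Proof.** The homology of $L(X)$ lies in degrees $\ge0$, so its truncation is a Lie 2-algebra. Truncation kills the second factor in Theorem 11(b), which gives (G).

The homology of $L/L_0$ lies in degrees $\ge2$. So $TX=L_0\to\tau_{\le1}L(X)$ is an isomorphism on $H_0$, and on $H_1$ it is the quotient by the image of $\varepsilon_X$. For $X=\mathrm{Conj}\,G$, Lemma 10 shows that $L_0\to L$ is split, so $\varepsilon_X=0$. ∎

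### 3.3 Squaring

In higher dimensions, the layers of $L(X)$ overlap in degree, and truncation cannot separate them. A squaring map separates them by eigenvalues.

**Theorem 14.** *For every $n\le\infty$ there is a functor $\Lambda$ from unital $n$-spindles with squaring to Lie $n$-algebras satisfying both* (G) *and* (T).

**Proof.** Put $D=P^\sigma(X)$ and $L=L(D)$.

Restriction along $\psi$ gives a lax symmetric monoidal natural map $W^h\to(\psi^*W)^h$. It covers the identity of $W$, and it sends $u$ to $2u$. Since $k[u]$ is a free commutative dg algebra, we may identify its effect on $k[u]$ with the strict map $u\mapsto2u$, once and for all.

Invert $u$, and use $t\mapsto t/2$ on the last factor of (4). We obtain a natural Lie map $L(D)\to L(\psi^*D)$. It preserves the filtration, and it multiplies the layer belonging to $u^{-j-1}$ by $2^{-j-1}$.

Compose this with the map induced by Proposition 8(c). The result is a natural Lie endomorphism $\Phi$ of $L$, which acts on the $j$th layer by $2^{-j-1}T\sigma$. On the homology of that layer, $\Phi$ is therefore multiplication by $2^{-j}$.

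We now extract the part with eigenvalue $1$. Let $z$ have degree zero, and let $\mathrm{sh}$ be the automorphism $f(z)\mapsto f(z+1)$ of $k[z]$. For a complex $A$ with an endomorphism $\Phi$, let $\mathrm{Fix}(A)$ be the homotopy equalizer of

$$\Phi\otimes\mathrm{sh},\ \mathrm{id}\colon\ A\otimes k[z]\rightrightarrows A\otimes k[z].$$

This construction is exact and commutes with sequential colimits. Evaluation at $z=0$ gives a natural map $\mathrm{Fix}(A)\to A$. If $A$ is a Lie algebra and $\Phi$ is a Lie map, then $\mathrm{Fix}(A)$ is a Lie algebra and evaluation is a Lie map.

Suppose $\Phi$ acts on $H_*A$ by a scalar $c$.

* If $c\ne1$, then $c\,\mathrm{sh}-1$ is bijective on $k[z]$, so $\mathrm{Fix}(A)=0$.
* If $c=1$, then $\mathrm{sh}-1$ is surjective with the constants as kernel, so $\mathrm{Fix}(A)\to A$ is an equivalence.

Define $\Lambda(X)=\mathrm{Fix}(L)$. The first case gives $\mathrm{Fix}(L/L_0)=0$, and the second applies to $L_0$. We obtain natural equivalences of complexes

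$$\Lambda(X)\xleftarrow{\ \sim\ }\mathrm{Fix}(L_0)\xrightarrow{\ \sim\ }L_0=TX.$$

This proves (T), and shows that $\Lambda(X)$ is a Lie $n$-algebra.

Finally, let $X=\mathrm{Conj}\,\Omega Z$. Evaluation, Proposition 8(b) and Lemma 10 give natural Lie maps

$$\Lambda(X)\to L\to L(\mathcal LZ)\to\mathfrak l(Z).$$

On underlying complexes, their composite is the equivalence $L_0\to\mathfrak l(Z)$ of Lemma 10. This proves (G). ∎

## 4. Obstructions

We now show that, without squaring, the preceding results cannot be extended.

### 4.1 Twisted 2-Spindles

Our examples in dimension two are groupoids in which only idempotence is weakened. A **datum** consists of:

* a finite-dimensional nilpotent Lie algebra $\mathfrak e=\mathfrak g\ltimes\mathfrak n$,
* a finite-dimensional nilpotent $\mathfrak e$-module $\mathfrak a$,
* an equivariant linear map $q\colon\mathfrak a\to\mathfrak e$ with $q(v)\cdot v=0$ for all $v$.

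Let $E=G\ltimes N$ be the corresponding unipotent group, with projection $\pi\colon E\to G$. Write

$$e(v)=\exp q(v)=\nu(v)\,p(v),\qquad \nu(v)\in N,\quad p(v)\in G.$$

Then $e(v)v=v$, and $e(\gamma v)=\gamma e(v)\gamma^{-1}$ for $\gamma\in E$. In particular, $p$ is $N$-invariant and $G$-equivariant.

On the action groupoid $\mathfrak a/\!/N$, take $0$ as unit and define $x\rhd y=p(x)y$. For morphisms $m\colon x\to mx$ and $m'\colon y\to m'y$, define $m\rhd m'=p(x)m'p(x)^{-1}$.

**Lemma 15.** *These formulas, with the isomorphisms $\nu(x)\colon x\rhd x\to x$, make the formal completion of $\mathfrak a/\!/N$ at $0$ a unital 2-spindle, functorially in the datum. Its tangent complex has $H_0=\mathfrak a$ and $H_1=\mathfrak n$. If $\mathfrak g=0$, its identity map has a 2-automorphism with derivative $q$.*

**Proof.** The invariance of $p$ makes $\rhd$ a functor. The equivariance of $p$ gives the distributive law strictly, and the unit laws are also strict. Naturality of $\nu$ is the identity

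$$\nu(mx)\,p(x)mp(x)^{-1}=m\,e(x)\,p(x)^{-1}=m\,\nu(x).$$

For coherence, write a formal expression as

$$w=w_1\rhd(w_2\rhd\cdots(w_l\rhd y)),$$

where $y$ is a variable or the unit. The laws (1) never change $y$. If $y$ is the unit, all structure isomorphisms are identities. Suppose instead that $y$ is a variable, with value $v$.

Let $\bar w$ denote the value of $w$ in the ordinary unital spindle on $\mathfrak a$ with operation $(x,x')\mapsto e(x)x'$. Put

$$\gamma(w)=e(\bar w_1)\cdots e(\bar w_l),\qquad \kappa(w)=\gamma(w)\,\pi(\gamma(w))^{-1}\in N.$$

Then $\bar w=\gamma(w)v$. By induction, using the $N$-invariance of $p$, the value of $w$ in the groupoid is $\pi(\gamma(w))v$. So $\kappa(w)$ is a morphism from that value to $\bar w$.

Consider a single rewriting $w\to w'$. If it occurs inside some $w_i$, or uses a distributive or unit law, then it preserves $\gamma$ and its structure isomorphism is an identity. Otherwise it replaces a final subexpression $w''\rhd w''$ by $w''$. In that case $\gamma(w)=\gamma(w')e(v)$, and the structure isomorphism is

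$$\pi(\gamma(w'))\,\nu(v)\,\pi(\gamma(w'))^{-1}=\kappa(w')^{-1}\kappa(w).$$

Thus every composite of structure isomorphisms and their inverses from $w$ to $w'$ equals $\kappa(w')^{-1}\kappa(w)$. Hence all formal diagrams commute.

The group $N$ fixes $0$, so the tangent complex is $\mathfrak n\xrightarrow{0}\mathfrak a$. If $\mathfrak g=0$, then $\rhd$ is the second projection. The morphisms $e(x)\colon x\to x$ form a natural automorphism compatible with $\rhd$ and the unit, and its derivative is $q$. ∎

**Theorem 16.** *Let $\Lambda$ be a functor from unital 2-spindles to Lie 2-algebras satisfying* (T). *Then $\Lambda$ sends the conjugation spindle of the formal Heisenberg group to an abelian Lie algebra. In particular, $\Lambda$ does not satisfy* (G).

**Proof.** For each datum, $\Lambda$ gives a Lie bracket $\{\,,\}$ on $\mathfrak a$ and a representation $*$ of this Lie algebra on $\mathfrak n$. Both are natural in the datum.

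Call a datum *adjoint* if $\mathfrak a=\mathfrak e$ and $q=\mathrm{id}$. Let $\mathfrak f$ be the free nilpotent Lie algebra of class three on $a,b$. For $i,j\in\{0,1\}$, label $a$ by $i$ and $b$ by $j$. Let $\mathfrak g$ be the subalgebra generated by the letters labeled $1$, and $\mathfrak n$ the ideal generated by those labeled $0$. This defines an adjoint datum $\mathfrak f_{ij}$.

Naturality under rescaling $a$ and $b$ gives

$$\{a,b\}=c_{ij}[a,b]\quad\text{in }\mathfrak f_{ij},$$

for scalars $c_{ij}$. Interchanging the letters gives $c_{01}=c_{10}$. We find three more relations.

*First, $c_{00}=0$.* In $\mathfrak f_{00}$, rescaling gives $a*b=\beta[a,b]$ for some $\beta$. Naturality under endomorphisms of $\mathfrak f$ then gives $v*h=\beta[v,h]$ for all $v,h$.

By (T), the 2-automorphism in Lemma 15 becomes a 2-automorphism of the identity of a Lie 2-algebra, with underlying chain homotopy $q=\mathrm{id}$. Its compatibility with the bracket says

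$$q\{a,b\}=a*q(b)-b*q(a).$$

So $c_{00}=2\beta$. The representation identity $\{a,b\}*a=a*(b*a)-b*(a*a)$ gives $c_{00}\beta=\beta^2$. Hence $\beta=c_{00}=0$.

*Second, $c_{11}c_{10}=c_{10}^2$.* Take the adjoint datum of strictly upper triangular $4\times4$ matrices, with $\mathfrak g$ the upper left $3\times3$ block and $\mathfrak n$ the last column. Maps from $\mathfrak f_{11}$ and $\mathfrak f_{10}$ show that

$$\{x,y\}=c_{11}[x,y],\qquad \{x,w\}=c_{10}[x,w]\qquad(x,y\in\mathfrak g,\ w\in\mathfrak n).$$

The Jacobi identity for the matrix units $E_{12},E_{23},E_{34}$ gives the relation.

*Third, $c_{11}+c_{00}=c_{10}+c_{01}$.* Define a datum $U$ with $\mathfrak e$ abelian,

$$\mathfrak g=\langle a',b'\rangle,\qquad\mathfrak n=\langle a'',b''\rangle,\qquad\mathfrak a=\langle a,b,z_0,z_1,z_2\rangle.$$

Set $q(a)=a'+a''$, $q(b)=b'+b''$ and $q(z_l)=0$. The nonzero actions on basis vectors are

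$$a'\cdot b=z_1,\qquad a''\cdot b=z_0-z_1,\qquad b'\cdot a=-z_2,\qquad b''\cdot a=z_2-z_0.$$

Since $q(a)\cdot b=z_0=-q(b)\cdot a$, this is a datum. Rescaling shows that in $U$,

$$\{a,b\}=d_0z_0+d_1z_1+d_2z_2$$

for some scalars $d_l$.

Let $\bar{\mathfrak f}_{ij}$ be the quotient datum of $\mathfrak f_{ij}$ in which $\mathfrak a$ is the Heisenberg algebra and $\mathfrak e$ is its abelianization. There is a map $U\to\bar{\mathfrak f}_{ij}$ that fixes $a,b\in\mathfrak a$ and is given by

$$(z_0,z_1,z_2)\mapsto\big([a,b],\ i[a,b],\ j[a,b]\big),$$
$$(a',a'',b',b'')\mapsto\big(ia,\ (1-i)a,\ jb,\ (1-j)b\big).$$

Computing $\{a,b\}$ in $\bar{\mathfrak f}_{ij}$ in both ways gives $c_{ij}=d_0+id_1+jd_2$. This proves the third relation.

The first and third relations give $c_{11}=2c_{10}$. The second then gives $c_{11}=0$. But $\mathfrak f_{11}$ is the conjugation spindle of $\exp\mathfrak f$ in exponential coordinates. By naturality, $\{\,,\}$ vanishes for every unipotent group of class at most three. ∎

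All these examples are categories internal to $\mathcal C$, and they satisfy every formal coherence law. The proof uses only strict maps between them and one 2-morphism. Of the target it uses only identities on $H_0$ and $H_1$, which also hold for weak Lie 2-algebras [19]. So neither imposing fewer coherence laws nor weakening antisymmetry yields a 2-functor completing the diagram of [4, §3.3].

### 4.2 The Cartan Cocycle

In dimension three, even (G) alone is impossible. The obstruction is the 3-cocycle defining the Lie 2-algebras $\mathfrak g_\hbar$ of [1, 4]. A precursor is Roytenberg's observation [19] that this cocycle arises by skew-symmetrizing a weak Lie 2-algebra whose alternator is the Killing form.

**Theorem 17.** *For $n\ge3$, no functor from unital $n$-spindles to Lie $n$-algebras satisfies* (G), *even at the level of homotopy categories.*

**Proof.** For a complex $W$, let $K(W)\in\mathrm{FMP}$ correspond to the abelian Lie algebra $W[-1]$. The functor $K$ is right adjoint to the functor $\bar C$ of reduced Chevalley–Eilenberg chains. Put $K_m=K(k[m])$. Then $K_m=\Omega K_{m+1}$ is a formal $(m+1)$-group with abelian Lie algebra $k[m]$.

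A circle action on a complex with one-dimensional homology is trivial, since $B\mathbb T$ is simply connected. So the cofiber of $k[m+1]\to k[m+1]^{\mathbb T}$ is $k[m]$ with trivial action. Applying $K$ gives a map of peripheral systems

$$\mathcal LK_{m+1}\to(*,K_m),$$

where the target has $B=*$ and $Y=K_m$ with trivial action. This map is an equivalence on fibers. By Proposition 7,

$$\mathrm{Conj}\,K_m\simeq Q(*,K_m). \tag{5}$$

Now let $\mathfrak g=\mathfrak{sl}_2(k)=\mathfrak l(Z)$ and $G=\Omega Z$. A nonzero class in $H^3(\mathfrak g;k)$ gives a map $Z\to K_3$, that is, a homomorphism $c\colon G\to K_2$ which is not nullhomotopic. We claim that the spindle map $\mathrm{Conj}(c)$ factors through $\mathrm{Conj}\,K_0$.

By adjunction, the composite $\mathcal LZ\to\mathcal LK_3\to(*,K_2)$ is an equivariant chain map

$$C:=\bar C(Z^{\mathbb T})/\bar C(Z)\longrightarrow k[2].$$

There is an equivariant fiber sequence $k\to k[2]\to k[2]^{\mathbb T}$, whose last term is coinduced. So the obstruction to lifting our map to $k$ is a nonequivariant map $C\to k[2]$, or equivalently a linear form on $H_2(C)$.

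Forgetting the action, $\mathfrak l(Z^{\mathbb T})\simeq\mathfrak g\otimes H^*(\mathbb T)=\mathfrak g\ltimes\mathfrak g[-1]$. Hence

$$H_2(C)=\bigoplus_{j\ge1}H_2(\mathfrak g;S^j\mathfrak g),$$

which vanishes by Whitehead's second lemma. So the map of peripheral systems factors through $(*,K_0)$. Applying $Q$ and (5) proves the claim.

If $\Lambda$ satisfied (G), then $\mathrm{Lie}(c)$ would factor up to homotopy through Lie maps

$$\mathfrak g\to k\to k[2].$$

The first is null, because $H^1(\mathfrak g;k)=0$. So $c$ would be null, a contradiction. ∎

## 5. Conclusions

We can now state the complete answer.

**Theorem 18.** *Let $k$ have characteristic zero, and let $1\le n\le\infty$.*

(a) *On unital $n$-spindles with squaring, there is a functor to Lie $n$-algebras satisfying* (G) *and* (T).

(b) *On unital $n$-spindles, there is such a functor satisfying* (G) *if and only if $n\le2$.*

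(c) *On unital $n$-spindles, there is such a functor satisfying both* (G) *and* (T) *if and only if $n=1$.*

(d) *For every $n$, the unital $n$-spindle $\mathrm{Conj}\,G$ determines $\mathrm{Lie}(G)$ up to equivalence.*

**Proof.** Part (a) is Theorem 14, and (d) is Corollary 12. For $n=1$, the functor $H_0L$ satisfies both conditions by Theorem 11. The rest of (b) is Corollary 13 and Theorem 17. For $n\ge2$, a functor satisfying (T) restricts to a functor from unital 2-spindles to Lie 2-algebras. So the rest of (c) follows from Theorem 16. ∎

Two questions remain. Our positive results impose all coherence laws at once, and we have not extracted a finite list sufficient for $n=2$. Also, Theorem 14 exhibits Lie $n$-algebras as a retract of unital $n$-spindles with squaring, but does not characterize the spindles that come from groups. Such a characterization would give a definition of Lie $n$-algebras purely in terms of conjugation and powers.
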